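\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Gevrey well-posedness by Newton's method]{Well-posedness in Gevrey space for the Prandtl equations by Newton's method}
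\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Yang on the local well-posedness of the two-dimensional Prandtl equations in the Gevrey class $G^\sigma$, $\sigma\le2$. We solve the equation linearized at an arbitrary flow, allowing a generous loss of tangential derivatives, and remove this loss by Newton's method. No Gevrey energy estimate is made on the nonlinear equation. The proof covers $1\le\sigma\le2$ and needs neither small data nor a hypothesis on critical points. We also show that a decay condition on the shear flow, which is used in the original proof but is missing from the original statement, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a plane flow along a flat wall with outer velocity $1$, Prandtl's boundary layer equations read
\begin{equation}\label{prandtl}
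\left\{\begin{aligned}
&\pa_tU+U\pa_xU+v\pa_yU-\pa_y^2U=0,\qquad \pa_xU+\pa_yv=0,\qquad t>0,\ x\in\R,\ y>0,\\
&U|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}U=1,\qquad U|_{t=0}=U_0 .
\end{aligned}\right.
\end{equation}
The normal velocity $v$ is a primitive of $-\pa_xU$. Thus $v\pa_yU$ costs one tangential derivative, which the diffusion does not restore.

If $U_0$ is monotone in $y$, local solutions were constructed by Oleinik \cite{OS}, and later in Sobolev spaces by Alexandre, Wang, Xu and Yang \cite{AWXY} and by Masmoudi and Wong \cite{MW}. Analytic data were treated by Sammartino and Caflisch \cite{SC}. Near a non-degenerate critical point, G\'erard-Varet and Dormy \cite{GD} found an instability with rate $|\xi|^{1/2}$ at tangential frequency $\xi$, which points to the Gevrey index $2$. For data with such critical points, G\'erard-Varet and Masmoudi \cite{GM} reached the index $7/4$, and Li and Yang \cite{LY} reached every index in $[3/2,2]$. Dietert and G\'erard-Varet \cite{DG} then removed the structural hypothesis. Li, Masmoudi and Yang \cite{LMY} simplified their argument and extended it to three dimensions, and Wang, Wang and Zhang \cite{WWZ} obtained global small solutions. The proof in \cite{LMY} is the simplest earlier one known to us. Our aim is a simpler proof, carried out in the function spaces of \cite{LY}.

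Following \cite{LY}, write $U=u^s(t,y)+u(t,x,y)$, where the shear flow solves
\begin{equation}\label{shear}
\pa_tu^s-\pa_y^2u^s=0,\qquad u^s|_{y=0}=0,\qquad \lim_{y\to+\infty}u^s=1,\qquad u^s|_{t=0}=u_0^s .
\end{equation}
With $v=-\int_0^y\pa_xu\,d\tilde y$, the problem for $u$ is
\begin{equation}\label{main}
\left\{\begin{aligned}
&\pa_tu+(u^s+u)\pa_xu+v\,\pa_y(u^s+u)-\pa_y^2u=0,\\
&u|_{y=0}=0,\qquad \lim_{y\to+\infty}u=0,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
We put $\omega=\pa_yu$ and $\omega^s=\pa_yu^s$, and define $\omega_0,\omega_0^s$ likewise. Let $\jb y=(1+y^2)^{1/2}$. We denote by $H^k_b$ the space of functions $p(y)$ with $\jb y^b\pa_y^jp\in L^2(\R_+)$ for $0\le j\le k$, and $L^2_b=H^0_b$. Derivatives are taken in the weak sense. Fix
\[
\ell>3/2,\qquad 0\le\kappa\le1,\qquad 1\le\sigma\le2 .
\]

\begin{assumption}\label{ass}
We have $u_0^s(0)=\pa_y^2u_0^s(0)=0$, $u_0^s(+\infty)=1$, and
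\[
\omega_0^s\in L^2_{\ell-1},\qquad \pa_y\omega_0^s\in L^2_\ell,\qquad \pa_y^2\omega_0^s\in H^1_{\ell+\kappa}.
\]
\end{assumption}

\begin{definition}\label{defX}
Let $\ell_0=\ell-1$, $\ell_1=\ell$, and $\ell_j=\ell+\kappa$ for $2\le j\le5$. For $\rho>0$, the space $X_{\rho,\sigma}$ is defined by the norm
\[
\norm z_{\rho,\sigma}=\sup_{m\ge0,\ 0\le j\le5}\ \frac{\rho^{(n-5)_+}}{[(n-6)_+!]^\sigma}\,\norm{\jb y^{\ell_j}\pa_x^m\pa_y^jz}_{L^2(\R\times\R_+)},\qquad n=m+(j-1)_+ .
\]
\end{definition}

For $\kappa=1$ this is the space of \cite[Definition 1.4]{LY}, with an equivalent norm. The compatibility conditions are also those of \cite{LY}:
\begin{equation}\label{comp}
u_0=\pa_y\omega_0=0\quad\text{and}\quad \pa_y^3\omega_0=(\omega_0^s+\omega_0)\pa_x\omega_0\qquad\text{at }y=0 .
\end{equation}

\begin{theorem}\label{mainthm}
Let Assumption \ref{ass} hold, and let $u_0\in X_{2\rho_0,\sigma}$, $\rho_0>0$, satisfy \eqref{comp}. Then there are $T>0$ and $0<\rho<2\rho_0$ such that \eqref{main} has a unique solution $u\in L^\infty([0,T];X_{\rho,\sigma})$.
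\end{theorem}

\begin{remark}\label{remLY}
In \cite[Theorem 1.6]{LY} one has $\kappa=1$ and $\sigma\ge3/2$, the datum $u_0$ is small, and $u_0^s$ has a single critical point, which is non-degenerate. The upper bounds imposed there on the shear flow are
\begin{equation}\label{LYdecay}
|\omega_0^s|\le C\jb y^{-\alpha},\qquad |\pa_y^j\omega_0^s|\le C\jb y^{-\alpha-1}\quad(1\le j\le5),\qquad 1<\alpha\le\ell<\alpha+\tfrac12 .
\end{equation}
They imply the decay in Assumption \ref{ass}, except, when $\kappa=1$, the condition $\pa_y^2\omega_0^s\in H^1_{\ell+1}$. This condition is not listed in \cite[Assumption 1.1]{LY}. It is used, however, in the proof of \cite[Lemma 6.5]{LY}, where $\pa_y^{j+1}\omega^s$ is taken to be in $L^2_{\ell+1}$ for $1\le j\le4$. Proposition \ref{counter} shows that the statement is false without some such condition.

Thus the case $\kappa=1$ of Theorem \ref{mainthm} contains the theorem of \cite{LY} under the hypotheses used in its proof. The case $\kappa=0$ covers every shear flow allowed by the printed hypotheses. (We refer throughout to the arXiv text of \cite{LY}.)
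\end{remark}

\noindent\textbf{The method.} The proofs in \cite{GM,LY,DG,LMY,WWZ} close a Gevrey energy estimate on the nonlinear equation. The coefficients are then no smoother than the unknown, so derivatives must be counted exactly in every product. This leads to Leibniz sums or paraproducts, and to a hierarchy of norms for $u$, its normal derivatives and the auxiliary functions. The construction of solutions is a further task. We avoid this as follows.

(i) We linearize at a flow $U$ which need not solve \eqref{prandtl}. Let $L=\pa_t+U\pa_x+v\pa_y-\pa_y^2$. The substitution $w=\lambda+(\pa_yU)\int_0^yh$ turns the linearized equation for $w$ into
\[
Lh=\pa_x\lambda+\cdots,\qquad L\lambda=F+\cdots,
\]
where the dots contain no derivative of $(h,\lambda)$. Only one derivative is lost in two equations, so one energy estimate solves this system for $\sigma\le2$. The substitution is not ours: $h$ comes from \cite{DG} and $\lambda$ from \cite{LMY}, where they serve to estimate derivatives of an exact solution. For the linearization at a shear flow, a similar system is used mode by mode in \cite{DK}. Fourier weights with a shrinking radius go back at least to Chemin \cite{Ch}, and a paraproduct version of Lemma \ref{comm} is in \cite{WWZ}.

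(ii) The resulting bound for $w$ loses several tangential derivatives, relative both to the source and to the coefficients. A finite loss costs only a power of $1/\delta$ when the Gevrey radius is lowered by $\delta$, and the quadratic convergence of Newton's method absorbs any such power. No tame estimate or smoothing operator is needed. This is Kolmogorov's scheme \cite{K}, which Nirenberg \cite{N} used for the abstract Cauchy--Kowalewski theorem. A Nash--Moser iteration was applied to monotone Prandtl flows in \cite{AWXY}.

(iii) Since tangential derivatives may now be spent freely, the regularity in $y$ follows from the heat equation. Uniqueness follows from (i), because the difference of two solutions solves the equation linearized at their mean.

Our contribution is the observation that (i) holds at an arbitrary flow, with one harmless extra term, and that (ii) then replaces the nonlinear estimates.

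Section \ref{sec2} states the linear result, which is proved in Sections \ref{sec3} and \ref{sec4}. Theorem \ref{mainthm} is proved in Section \ref{sec5}. Section \ref{sec6} contains the counterexample announced in Remark \ref{remLY}. Two standard lemmas are proved in the Appendix.

\section{Linearized Prandtl equation and its estimate in Gevrey norm}\label{sec2}

From now on the subscripts $t,x,y$ denote derivatives, and $T\le1$. Let $V[w]=-\int_0^yw_x\,d\tilde y$. To any real function $u$ we associate
\[
U=u^s+u,\qquad \Omega=U_y=\omega^s+\omega,\qquad v=V[u],\qquad L=\pa_t+U\pa_x+v\pa_y-\pa_y^2 .
\]
By \eqref{shear}, the left side of the equation in \eqref{main} is $\cP(u)=LU$. This operator is quadratic:
\begin{equation}\label{taylor}
\begin{gathered}
\cP(u+w)=\cP(u)+\cP'(u)w+Q(w),\\
\cP'(u)w=Lw+u_xw+\Omega V[w],\qquad Q(w)=ww_x+V[w]w_y .
\end{gathered}
\end{equation}

\begin{definition}
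Let $\theta=1/\sigma\in[\frac12,1]$, and let $\hat z$ be the Fourier transform in $x$. For a Banach space $Y$ of functions of $y$, and for $\mu\in\R$, $r\ge0$, put
\[
\norm z_{G^\mu_r(Y)}=\big\Vert\jb\xi^\mu e^{r\jb\xi^\theta}\norm{\hat z(\xi,\cdot)}_Y\big\Vert_{L^2_\xi}.
\]
Let $\beta\ge0$ and $\beta T<\rho\le1$. For functions of $(t,x,y)$ the radius decreases with speed $\beta$:
\[
\norm z_{L^pG^\mu_\rho(Y)}=\big\Vert\,\norm{z(t)}_{G^\mu_{\rho-\beta t}(Y)}\big\Vert_{L^p(0,T)},\qquad
E^{k,\mu}_{b,\rho}=L^\infty G^\mu_\rho(H^k_b)\cap L^2G^\mu_\rho(H^{k+1}_b).
\]
Solutions and sources will be measured by
\[
[u]_\rho=\norm u_{E^{3,5}_{\ell-1,\rho}},\qquad |F|_\rho=\norm F_{L^\infty G^3_\rho(H^2_{\ell-1})}.
\]
When the radius does not matter, we use the classes $\cG(Y)=\bigcup_{r>0}G^0_r(Y)$,
\[
L^p\cG(Y)=\bigcup_{r>0}L^p(0,T;G^0_r(Y)),\qquad \cE^k_b=L^\infty\cG(H^k_b)\cap L^2\cG(H^{k+1}_b).
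\]
\end{definition}

The norms above do not increase when $\beta$ increases or when $\rho$ or $T$ decreases. The classes $\cG$, $L^p\cG$ and $\cE^k_b$ are stable under $\pa_x$. A solution in $\cE^1_b$ of any parabolic equation below has its time derivative in $L^2\cG(L^2_b)$. So the equation holds almost everywhere, and the initial and boundary conditions hold as traces.

\begin{theorem}\label{linthm}
For each $M\ge1$ there are $\beta,C_*>0$, depending only on $M$, $\ell$ and $u_0^s$, with the following property. Suppose that $\beta T<\rho\le1$, that $u$ and $F$ vanish at $y=0$, and that
\begin{equation}\label{adm}
[u]_\rho+|\cP(u)|_\rho\le M,\qquad |F|_\rho<\infty .
\end{equation}
Then the problem $\cP'(u)w=F$, $w|_{y=0}=w|_{t=0}=0$ has a solution such that
\[
[w]_{\rho-\delta}\le C_*\sqrt T\,\delta^{-16}\,|F|_\rho\qquad\text{for } 0<\delta<\rho-\beta T .
\]
\end{theorem}

\section{Proof of Theorem \ref{linthm}: the auxiliary system}\label{sec3}

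In this section and the next, constants $C$ may depend on $M$, $\ell$, $u_0^s$ and the fixed indices of the spaces. They do not depend on $\beta,\rho,T$ or $\delta$.

\subsection{Preliminaries}
In the variable $y$ we use the following elementary facts. We have $W^{k,\infty}\cdot H^k_b\subset H^k_b$. For $a>1/2$ we have $H^{k+1}_a\subset W^{k,\infty}$, and $\int_0^y$ maps $H^k_a$ into $W^{k,\infty}$. Finally, by Cauchy--Schwarz,
\begin{equation}\label{decay}
|p(y)|\le C\jb y^{\frac12-\ell}\norm{p'}_{L^2_\ell}\qquad\text{if }p(+\infty)=0 .
\end{equation}

\begin{lemma}\label{prod}
If multiplication is bounded from $Y_1\times Y_2$ to $Y$, then
\[
\norm{pq}_{G^\mu_r(Y)}\le C\norm p_{G^{|\mu|+1}_r(Y_1)}\norm q_{G^\mu_r(Y_2)} .
\]
A factor which is independent of $x$ is measured simply in $Y_1$ or $Y_2$.
\end{lemma}

\begin{proof}
For $\xi=\eta+\zeta$ we have
\begin{equation}\label{peetre}
\jb\xi^\mu e^{r\jb\xi^\theta}\le C\,\jb\eta^\mu e^{r\jb\eta^\theta}\,\jb\zeta^{|\mu|}e^{r\jb\zeta^\theta}.
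\end{equation}
Apply Young's inequality $L^1*L^2\subset L^2$ and use $\jb\zeta^{-1}\in L^2$.
\end{proof}

In particular $|Q(w)|_\rho\le C_0[w]_\rho^2$, with $C_0$ depending only on $\ell$.

\begin{lemma}\label{comm}
Let $0\le\mu\le\frac12$ and $0\le r\le1$. For real $u$ and real $z\in G^{\mu+1}_r(L^2_b)$,
\[
\big|(uz_x,z)_{G^\mu_r(L^2_b)}\big|\le C\norm u_{G^3_r(L^\infty)}\norm z^2_{G^{\mu+\theta/2}_r(L^2_b)} .
\]
\end{lemma}

\begin{proof}
Let $m(\xi)=\jb\xi^\mu e^{r\jb\xi^\theta}$, and write $m(D)(uz_x)=u\,\pa_xm(D)z+[m(D),u]z_x$. The first term contributes $-\frac12\iint\jb y^{2b}u_x(m(D)z)^2$, which has the required bound. The commutator has the Fourier kernel $i\eta\,(m(\xi)-m(\eta))\,\hat u(\zeta)$, where $\zeta=\xi-\eta$. Now $|m'|\le2\jb\cdot^{\theta-1}m$ and $|\mu+\theta-1|\le\frac12$. Hence the mean value theorem and \eqref{peetre} give
\[
|\eta|\,|m(\xi)-m(\eta)|\le C\jb\eta^\theta m(\eta)\jb\zeta^{3/2}e^{r\jb\zeta^\theta}
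\le C\jb\xi^{\theta/2}\jb\eta^{\theta/2}m(\eta)\,\jb\zeta^2e^{r\jb\zeta^\theta}.
\]
Conclude by Young's inequality, as in Lemma \ref{prod}.
\end{proof}

The next lemma is proved in the Appendix. Recall that the odd extension of $p\in H^j_b$ lies in $H^j_b(\R)$ if and only if $\pa_y^ip(0)=0$ for all even $i<j$. The even extension requires no condition when $j\le1$.

\begin{lemma}\label{heat}
Let $k\ge0$ and $b,\mu\in\R$. Consider $z_t-z_{yy}=F$, $z|_{t=0}=z_0$, with the Dirichlet (resp.\ Neumann) condition at $y=0$. Suppose that the odd (resp.\ even) extensions of $z_0$ and $F$ lie in $G^\mu_\rho(H^{k+1}_b(\R))$ and $L^2G^\mu_\rho(H^k_b(\R))$. Then there is a unique solution, and
\[
\norm z_{E^{k+1,\mu}_{b,\rho}}\le C\big(\norm{z_0}_{G^\mu_\rho(H^{k+1}_b)}+\norm F_{L^2G^\mu_\rho(H^k_b)}\big).
\]
The corresponding statement holds for functions independent of $x$.
\end{lemma}

Apply this with $k=0$ to $\omega^s$ (even), $\omega^s_y$ (odd) and $\omega^s_{yy}$ (even). By Assumption \ref{ass} we get, on $0\le t\le1$,
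\begin{equation}\label{shearb}
u^s\in L^\infty W^{2,\infty},\qquad \omega^s\in L^\infty H^3_{\ell-1},\qquad \omega^s_y\in L^\infty H^2_\ell,\qquad \omega^s_{yy}\in L^2H^2_{\ell+\kappa}.
\end{equation}

\subsection{Solution of the auxiliary system}
Let $\eps\in\{0,1\}$. For $Z=(h,\lambda)$ consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
&Lh=\eps\lambda_x+B_1Z+F_1,&& h_y|_{y=0}=0,\\
&L\lambda=B_2Z+F_2,&&\lambda|_{y=0}=0,
\end{aligned}\right.\qquad Z|_{t=0}=Z_0 .
\end{equation}
Here $B=(B_1,B_2)$ is a linear operator depending measurably on $t$.

\begin{proposition}\label{sysprop}
For each $M\ge1$ there is $\beta>0$ with the following property. Let $|b|\le\ell+1$, $\beta T<\rho\le1$ and $[u]_\rho\le M$. Suppose that $B(t)$ has norm at most $M$ on $G^{1/4}_r(L^2_b)^2$ for all $0\le r\le\rho-\beta t$. Let $F_1,F_2\in L^2G^1_\rho(L^2_b)$, and let $Z_0\in G^1_\rho(H^1_b)^2$ have second component vanishing at $y=0$. Then \eqref{sys} has a unique solution in $(\cE^1_b)^2$, and
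\begin{equation}\label{sysest}
\norm Z_{E^{0,0}_{b,\rho}}\le C\big(\norm{Z_0}_{G^1_\rho(L^2_b)}+\norm{(F_1,F_2)}_{L^2G^1_\rho(L^2_b)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step (i): the energy inequality.} Write $\norm\cdot_\mu$ and $(\cdot,\cdot)_\mu$ for the norm and inner product of $G^\mu_{\rho-\beta t}(L^2_b)$. Let $0\le\mu\le\frac12$, and let $z$ satisfy either boundary condition. Assume for now that $z$ is smooth enough in $x$ for all terms to be finite. Then
\begin{gather*}
2(z_t,z)_\mu=\frac d{dt}\norm z_\mu^2+2\beta\norm z_{\mu+\theta/2}^2,\qquad
-(z_{yy},z)_\mu\ge\norm{z_y}_\mu^2-2|b|\,\norm{z_y}_\mu\norm z_\mu,\\
(u^sz_x,z)_\mu=0,\qquad |(uz_x,z)_\mu|\le C\norm z^2_{\mu+\theta/2},\qquad |(vz_y,z)_\mu|\le C\norm{z_y}_\mu\norm z_\mu .
\end{gather*}
The last two bounds are Lemmas \ref{comm} and \ref{prod}. Hence
\[
\frac d{dt}\norm z_\mu^2+(2\beta-C)\norm z^2_{\mu+\theta/2}+\norm{z_y}_\mu^2\le2(Lz,z)_\mu .
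\]
We use this with $\mu=0$ for $h$ and with $\mu=\frac12$ for $\lambda$. Put $D=\norm h^2_{\theta/2}+\norm\lambda^2_{1/2+\theta/2}$. Since $\theta\ge\frac12$,
\[
|(\lambda_x,h)_0|\le\norm\lambda_{3/4}\norm h_{1/4}\le D,\qquad
|(B_1Z,h)_0|+|(B_2Z,\lambda)_{1/2}|\le\norm{BZ}_{1/4}\big(\norm h_0+\norm\lambda_{3/4}\big)\le CD .
\]
So, once $\beta$ is large in terms of $M$ and $\ell$,
\begin{equation}\label{energy}
\frac d{dt}\big(\norm h_0^2+\norm\lambda_{1/2}^2\big)+\norm{h_y}_0^2+\norm{\lambda_y}_{1/2}^2\le\norm{F_1}_0^2+\norm{F_2}_{1/2}^2 .
\end{equation}

\emph{Step (ii): existence.} Write \eqref{sys} as $Z_t-Z_{yy}=AZ+(F_1,F_2)$, and let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$. Solve $Z^n_t-Z^n_{yy}=\Pi_n(AZ^n+(F_1,F_2))$ with datum $\Pi_nZ_0$. On the range of $\Pi_n$, the operator $\Pi_nA$ is bounded from $L^2_xH^1_b$ to $L^2_xL^2_b$, uniformly in $t$. So Lemma \ref{heat} with $k=0$, and the contraction principle on successive intervals of a fixed length, give $Z^n$ on $[0,T]$.

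Step (i) applies to $Z^n$, because $\Pi_n$ drops out of the inner products. Hence $Z^n$ satisfies \eqref{sysest} uniformly in $n$. For $0<r<\rho-\beta T$ it follows that $AZ^n$ is bounded in $L^2(0,T;G^0_r(L^2_b))$. By Lemma \ref{heat}, $Z^n$ is then bounded in $L^\infty(0,T;G^0_r(H^1_b))\cap L^2(0,T;G^0_r(H^2_b))$, and $Z^n_t$ is bounded in $L^2(0,T;G^0_r(L^2_b))$. The problem is linear, so a weak limit is a solution, and it satisfies \eqref{sysest}.

\emph{Step (iii): uniqueness.} Let $Z\in(\cE^1_b)^2$ be a solution with zero data. Take $r>0$ smaller than $\rho-\beta T$ and than the radius of $Z$. Then \eqref{energy} is valid with $r$ in place of $\rho$, and gives $Z=0$ for $t\le r/\beta$. Repeat this finitely many times.
\end{proof}

\begin{corollary}\label{scalar}
Let $u\in\cE^3_{\ell-1}$, $|b|\le\ell+1$, $F\in L^2\cG(L^2_b)$ and $z_0\in\cG(H^1_b)$. Consider $Lz=F$, $z|_{t=0}=z_0$, with the Neumann condition, or with the Dirichlet condition if $z_0|_{y=0}=0$. After decreasing $T$, this problem has a solution in $\cE^1_b$, and any solution in $\cE^1_{b'}$ with $-\ell-1\le b'\le b$ coincides with it.
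\end{corollary}

\begin{proof}
Choose $\rho$ so small that the norms in Proposition \ref{sysprop} are finite with $\beta=0$. This determines $M$, then $\beta$, and then $T<\rho/\beta$. With $\eps=0$ and $B=0$ the two equations in \eqref{sys} decouple. Use existence with the weight $b$ and uniqueness with the weight $b'$.
\end{proof}

\section{Completion of the proof of Theorem \ref{linthm}: the cancellation}\label{sec4}

Let $u$ be as in Theorem \ref{linthm}, and put $R=\cP(u)$. Since $v_y=-u_x$, we have for any $z$
\begin{equation}\label{dyL}
\pa_yLz=Lz_y+\Omega z_x-u_xz_y .
\end{equation}
Taking $z=U$ gives $L\Omega=R_y$. For $Z=(h,\lambda)$ define
\begin{equation}\label{defB}
f=\int_0^yh\,d\tilde y,\qquad w=\lambda+\Omega f,\qquad B_1Z=\omega_xf+u_xh,\qquad B_2Z=2\Omega_yh-R_yf-u_xw .
\end{equation}

\begin{lemma}\label{cancel}
Let $\frac12<a\le\ell-1$. The operator $B(t)$ has norm at most $C$ on $G^{1/4}_r(L^2_a)^2$ for $0\le r\le\rho-\beta t$. Moreover, let $Z\in(\cE^1_a)^2$ with $Z_t\in L^2\cG(L^2_a)^2$, and put $e=Lf+V[w]$. Then $w\in\cE^1_a$, and
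\begin{equation}\label{ident}
\cP'(u)w=L\lambda-B_2Z+\Omega e,\qquad e_y=Lh-\lambda_x-B_1Z,\qquad e|_{y=0}=-h_y|_{y=0}.
\end{equation}
\end{lemma}

\begin{proof}
The map $h\mapsto f$ is bounded from $L^2_a$ to $L^\infty$. By \eqref{adm}, the coefficients $\omega,\omega_x,R_y$ are bounded in $G^{5/4}_r(L^2_a)$, and $u_x,\omega_y$ are bounded in $G^{5/4}_r(L^\infty)$. So Lemma \ref{prod} and \eqref{shearb} give the bound on $B$. They also give $\Omega f\in\cE^1_a$ and, as $L\Omega=R_y$, $(\Omega f)_t\in L^2\cG(L^2_a)$.

By the product rule, $L(\Omega f)=\Omega Lf+R_yf-2\Omega_yh$. Inserting this in $\cP'(u)w=Lw+u_xw+\Omega V[w]$ gives the first identity. By \eqref{dyL}, $e_y=Lh+\Omega f_x-u_xh-w_x$. Here $w_x=\lambda_x+\omega_xf+\Omega f_x$, so the terms $\Omega f_x$ cancel, and we get the second identity. The third holds because $f$, $v$ and $V[w]$ vanish at $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linthm}]
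Let $a=\ell-1$. Apply Proposition \ref{sysprop}, with $M$ enlarged so as to bound $B$, to
\[
b=a,\qquad \eps=1,\qquad F_1=0,\qquad F_2=F,\qquad Z_0=0 .
\]
This fixes $\beta$ and produces $Z$. By \eqref{ident} we have $e=0$, and hence $\cP'(u)w=F$. Also $w$ vanishes at $y=0$ and at $t=0$. From \eqref{sysest} and Lemma \ref{prod},
\[
\norm w_{E^{0,0}_{a,\rho}}\le C\sqrt T\,|F|_\rho .
\]
To gain normal derivatives, write the equation as
\[
w_t-w_{yy}=F-Uw_x-vw_y-u_xw-\Omega V[w].
\]
The right side vanishes at $y=0$. Let $k\in\{0,1,2\}$. By \eqref{adm}, the coefficients $u,u_x,v$ are bounded in $L^\infty G^4_\rho(W^{2,\infty})$, and $\omega$ is bounded in $L^\infty G^4_\rho(H^2_a)$. So Lemma \ref{prod} and \eqref{shearb} bound the right side in $L^2G^{-k-1}_\rho(H^k_a)$, and Lemma \ref{heat} yields
\[
\norm w_{E^{k+1,-k-1}_{a,\rho}}\le C\sqrt T\,|F|_\rho+C\norm w_{E^{k,-k}_{a,\rho}} .
\]
Three steps give $\norm w_{E^{3,-3}_{a,\rho}}\le C\sqrt T\,|F|_\rho$. Finally, $\jb\xi^8\le\jb\xi^{16\theta}\le16!\,\delta^{-16}e^{\delta\jb\xi^\theta}$ implies $[w]_{\rho-\delta}\le C\delta^{-16}\norm w_{E^{3,-3}_{a,\rho}}$.
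\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec5}

Let $\cH$ be the Hilbert space of functions $p(y)$ with $\pa_y^jp\in L^2_{\ell_j}$ for $0\le j\le5$. By Lemma \ref{equiv}, $u_0\in\cG(\cH)$, and it suffices to prove existence and uniqueness in $L^\infty\cG(\cH)$.

\subsection{Existence}
Fix $0<r\le\frac12$ with $u_0\in G^5_{2r}(H^3_{\ell-1})$. Let $u^0$ solve the heat equation with the Dirichlet condition and the datum $u_0$. Then $\cP(u^0)=u^su^0_x+\omega^sV[u^0]+Q(u^0)$. By \eqref{comp} and Lemmas \ref{heat} and \ref{prod}, there is $K\ge C_0$, independent of $\beta$ and $T$, such that $[u^0]_{2r}\le K$ and $|\cP(u^0)|_{2r}\le K$. Take $\beta$ and $C_*$ from Theorem \ref{linthm} with $M=2K+1$. Choose $T$ so that
\[
\beta T<r,\qquad 2^{32}C_*K\sqrt T\le r^{16},
\]
and put $r_n=(1+2^{-n})r$. We construct functions $u^n$ with datum $u_0$ such that $u^n$ and $\cP(u^n)$ vanish at $y=0$ and
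\begin{equation}\label{ind}
[u^n]_{r_n}\le K+1-2^{-n},\qquad |\cP(u^n)|_{r_n}\le2^{-32n}K .
\end{equation}
This holds for $n=0$. Given $u^n$, solve $\cP'(u^n)w^n=-\cP(u^n)$ by Theorem \ref{linthm}, with $\rho=r_n$ and $\delta=r_n-r_{n+1}=2^{-n-1}r$. Then
\[
[w^n]_{r_{n+1}}\le C_*\sqrt T\,r^{-16}\,2^{16(n+1)}\,2^{-32n}K\le2^{-16(n+1)} .
\]
Set $u^{n+1}=u^n+w^n$. By \eqref{taylor}, $\cP(u^{n+1})=Q(w^n)$. This vanishes at $y=0$, and its norm $|\cdot|_{r_{n+1}}$ is at most $2^{-32(n+1)}C_0$. So \eqref{ind} holds for $n+1$.

Thus $u^n$ converges in the norm $[\,\cdot\,]_r$, and $|\cP(u^n)|_r\to0$. By the definition of $\cP$, the time derivatives converge as well. The limit $u\in\cE^3_{\ell-1}$ solves \eqref{main}.

\subsection{Regularity and decay in the normal variable}
Put $z=\omega_y$ and $b=\ell+\kappa$. We must show that $\omega\in L^\infty\cG(L^2_\ell)$ and $z\in L^\infty\cG(H^3_b)$. The equation gives $z|_{y=0}=0$. From $L\Omega=0$ and \eqref{dyL},
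\begin{equation}\label{vort}
L\omega=-v\omega^s_y,\qquad Lz=-v\omega^s_{yy}-g,\qquad\text{where}\quad g=\Omega\omega_x-u_x\Omega_y .
\end{equation}
Since $\ell-\frac12>1$, \eqref{decay} shows that $\norm{pq'}_{H^k_{\ell+1}}\le C\norm{p'}_{H^k_\ell}\norm{q'}_{H^k_\ell}$ when $p(+\infty)=0$. Apply this with $\{p,q\}=\{\Omega,u_x\}$. By \eqref{shearb} and Lemma \ref{prod},
\begin{equation}\label{gb}
\omega\in L^\infty\cG(H^{k+1}_\ell)\quad\Longrightarrow\quad g\in L^\infty\cG(H^k_{\ell+1}),\qquad k=0,1,2 .
\end{equation}

\emph{Step (i): the weights.} We know that $\omega,z\in\cE^1_{\ell-1}$. The source $v\omega^s_y$ lies in $L^2\cG(L^2_\ell)$. So Corollary \ref{scalar}, with the Neumann condition, gives $\omega\in\cE^1_\ell$ after decreasing $T$. By \eqref{shearb} and \eqref{gb}, the source in the equation for $z$ now lies in $L^2\cG(L^2_b)$. The same corollary, with the Dirichlet condition, gives $z\in\cE^1_b$.

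\emph{Step (ii): two more derivatives.} Let $\gamma=g|_{y=0}=(\Omega\omega_x)|_{y=0}$. By Step (i) and \eqref{vort}, $\omega_t\in L^2\cG(H^1)$. Also $\omega^s_t\in L^2H^1$. Hence $\gamma_t\in L^2\cG(\R)$. Take $\chi\in C_c^\infty(\R)$ equal to $y^2/2$ near $0$. Then $\tilde z=z-\gamma\chi$ vanishes at $y=0$ and solves
\[
\tilde z_t-\tilde z_{yy}=-Uz_x-vz_y-v\omega^s_{yy}-g+\gamma\chi''-\gamma_t\chi .
\]
The right side vanishes at $y=0$. By \eqref{comp}, so do $\tilde z|_{t=0}$ and $\tilde z_{yy}|_{t=0}$. Suppose that $z\in\cE^k_b$, where $k=1$ or $2$. By \eqref{shearb} and \eqref{gb}, the right side lies in $L^2\cG(H^k_b)$. So Lemma \ref{heat} gives $z\in\cE^{k+1}_b$. Therefore $z\in\cE^3_b$, and $u\in L^\infty\cG(\cH)$.

\subsection{Uniqueness}
Let $u_1,u_2\in L^\infty\cG(\cH)$ be two solutions. Put $w=u_1-u_2$ and $u=(u_1+u_2)/2$, and let $L,\Omega,B$ be associated with $u$. Applying \eqref{taylor} to $\cP(u\pm w/2)=0$ gives
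\[
\cP'(u)w=0,\qquad \cP(u)=-\tfrac14Q(w).
\]
In particular $[u]_\rho+|\cP(u)|_\rho<\infty$ for small $\rho$, with $\beta=0$. The function $w$ is continuous in time, and we shall use the shear flow only through \eqref{shearb}, so the argument can be restarted at any time where $w$ vanishes. It is therefore enough to prove that $w=0$ for small $t$, and we may decrease $T$ freely.

Let $a=\frac\ell2-\frac14$, so that $\frac12<a<\ell-1$. Since $V[w]\in L^\infty\cG(L^2_{-a})$, Corollary \ref{scalar} gives $f\in\cE^1_{-a}$ with
\[
Lf=-V[w],\qquad f|_{y=0}=f|_{t=0}=0 .
\]
Now $f_t-f_{yy}=-V[w]-Uf_x-vf_y$ lies in $L^2\cG(H^1_{-a})$ and vanishes at $y=0$. So $f\in\cE^2_{-a}$ by Lemma \ref{heat}, and $f_{yy}|_{y=0}=0$. By \eqref{dyL}, $h=f_y\in\cE^1_{-a}$ solves the Neumann problem
\[
Lh=w_x-\Omega f_x+u_xh,\qquad h|_{t=0}=0 .
\]
By \eqref{decay}, $\Omega$ and $u_x$ decay like $\jb y^{-2a}$, so the right side lies in $L^2\cG(L^2_a)$. Corollary \ref{scalar} then gives $h\in\cE^1_a$.

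Put $\lambda=w-\Omega f\in\cE^1_a$. We are in the setting of Lemma \ref{cancel}, with $e=0$. By \eqref{ident}, $(h,\lambda)$ solves \eqref{sys} with $\eps=1$ and zero data. Proposition \ref{sysprop} gives $h=\lambda=0$, whence $w=0$. This proves Theorem \ref{mainthm}. \qed

\section{The decay condition on the shear flow}\label{sec6}

This section justifies Remark \ref{remLY} and is not used in the proof of Theorem \ref{mainthm}. Let $\alpha$ and $\ell$ be as in \eqref{LYdecay}. Choose a smooth function $\omega_0^s$ with integral $1$ which is constant near $0$, has exactly one zero, this zero being simple, and satisfies
\[
\omega_0^s(y)=y^{-\alpha}+y^{-\alpha-1}\cos y\qquad\text{for large }y .
\]
Then $u_0^s=\int_0^y\omega_0^s$ satisfies all of \cite[Assumption 1.1]{LY}. It also satisfies Assumption \ref{ass} with $\kappa=0$. Let $u_0=\eta\,e^{-x^2}\varphi(y)$, where $\eta\ne0$ and $\varphi\in C_c^\infty(0,\infty)$ has integral $1$. This datum satisfies \eqref{comp} and is as small as we wish in $X_{2\rho_0,\sigma}$.

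\begin{proposition}\label{counter}
For these data and $\kappa=1$, problem \eqref{main} has no solution in $L^\infty([0,T];X_{\rho,\sigma})$, for any $T,\rho>0$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution, with $T\le1$. Integrate the second equation of \eqref{vort} in time. By Definition \ref{defX} and \eqref{gb} with $k=0$,
\[
I(t)=\int_0^tv\,\omega^s_{yy}\,d\tau\in L^2(\R_x;L^2_{\ell+1})\qquad\text{for almost every }t .
\]
We have $\pa_y^2\omega_0^s=-y^{-\alpha-1}\cos y+O(y^{-\alpha-2})$. Convolution with the heat kernel gives
\[
\omega^s_{yy}(t,y)=-e^{-t}y^{-\alpha-1}\cos y+O(y^{-\alpha-2})\qquad\text{as }y\to+\infty,
\]
uniformly for $t\le1$. Also $v$ tends uniformly to $v_\infty=-\pa_x\int_0^\infty u\,dy$ as $y\to+\infty$. Hence
\[
y^{\alpha+1}I(t,x,y)=-\cos y\int_0^te^{-\tau}v_\infty(\tau,x)\,d\tau+o(1).
\]
Since $\alpha\le\ell$, the left side is square integrable in $y$ for almost every $(t,x)$. So the last integral vanishes, and $v_\infty=0$. But $v_\infty$ is continuous in $t$, and $v_\infty(0,x)=2\eta xe^{-x^2}$. This is a contradiction.
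\end{proof}

\appendix

\section{Two standard lemmas}

\begin{proof}[Proof of Lemma \ref{heat}]
By reflection we may work on $y\in\R$. There the heat kernel gives existence, and uniqueness among solutions of polynomial growth. For fixed $\xi$, multiply $\hat z$ and $\hat F$ by $\jb\xi^\mu e^{(\rho-\beta t)\jb\xi^\theta}$. The products $p$ and $q$ satisfy $p_t+\nu p-p_{yy}=q$ with $\nu=\beta\jb\xi^\theta\ge0$. For $0\le j\le k+1$, apply $\pa_y^j$ and test with $\jb y^{2b}\pa_y^j\bar p$. When $j=k+1$, move one derivative off $q$ by parts. Since $|\pa_y\jb y^{2b}|\le2|b|\jb y^{2b}$, we obtain
\[
\frac d{dt}\norm p^2_{H^{k+1}_b}+\norm{p_y}^2_{H^{k+1}_b}\le C\norm p^2_{H^{k+1}_b}+C\norm q^2_{H^k_b},
\]
with $C$ independent of $\nu$. Apply Gronwall's inequality and integrate in $\xi$.
\end{proof}

\begin{lemma}\label{equiv}
Each $X_{\rho,\sigma}$ embeds continuously in some $G^0_r(\cH)$ with $r>0$. Each $G^0_r(\cH)$ with $r>0$ embeds continuously in $X_{\rho,\sigma}$ for all small $\rho>0$.
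\end{lemma}

\begin{proof}
The weights in Definition \ref{defX} differ from $\rho^m/(m!)^\sigma$ by factors at most polynomial in $m$. So, up to a change of $\rho$, we may use the norm $\sup_m\rho^m(m!)^{-\sigma}\norm{\pa_x^mz}_{L^2(\R;\cH)}$. For $p\ge0$ we have $\sup_mp^m/m!\le e^p\le2\sup_m(2p)^m/m!$. Take $p=r|\xi|^\theta/\sigma$ and raise to the power $\sigma$:
\[
\sup_m\Big(\frac r\sigma\Big)^{\sigma m}\frac{|\xi|^m}{(m!)^\sigma}\le e^{r|\xi|^\theta}\le2^\sigma\sum_m\Big(\frac{2r}\sigma\Big)^{\sigma m}\frac{|\xi|^m}{(m!)^\sigma}.
\]
Both embeddings now follow from Plancherel's theorem and $|\xi|^\theta\le\jb\xi^\theta\le1+|\xi|^\theta$.
\end{proof}

\end{document}
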